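\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\RP}{\ensuremath{\mathcal{RP}}}
\newcommand{\BPP}{\ensuremath{\mathcal{BPP}}}
\newcommand{\GapColoring}{\textrm{Gap-Coloring}}
\newcommand{\GapVC}{\textrm{Gap-Vertex-Cover}}
\newcommand{\HamCycle}{\textrm{HamCycle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}

\begin{document}

\title{A Simpler Proof of $\NP$-Hardness under Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
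Reichman and Shinkar showed that Coloring, Vertex Cover and directed Hamiltonicity keep
their worst-case hardness when each edge of an $n$-vertex input survives independently with
probability $p>1/n^{1-\delta}$, and that the first two also keep it when vertices are deleted
instead. We give a simpler proof, with the same range of $p$ and the same approximation gaps.

One greedy argument handles edge deletions for both Coloring and Vertex Cover. For
Hamiltonicity, the original proof rests on a theorem about Hamiltonian cycles in random
directed graphs. We replace it with Hall's theorem and Chebyshev's inequality.
The new argument also covers undirected graphs.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An $\NP$-hardness proof produces carefully built instances, and a little noise might be
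expected to ruin them. Reichman and Shinkar~\cite{RS} studied this question for
\emph{percolation}: an adversary picks a graph, and each edge (or each vertex) is then kept
independently with probability $p$. Their main result is that Coloring, Vertex Cover and
Hamiltonicity stay hard even for $p$ as small as $1/n^{1-\delta}$. In this paper we derive
that result from the worst-case hardness of the three problems by short elementary arguments.

\paragraph{A first example.}
Why does a sparse random graph have a Hamiltonian cycle? Arrange the vertices in a ring of
$L$ layers of size $w$, and take a random perfect matching from each layer to the next.
Going once around the ring permutes the first layer, and the matchings form a Hamiltonian
cycle exactly when this permutation is cyclic. That has probability only $1/w$. Now take
\emph{two} matchings from each layer to the next. This only doubles the number of edges,
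but it gives $2^L$ ways around the ring, and the resulting permutations are pairwise
independent. So one of them is likely to be cyclic once $2^L$ is much larger than $w$.
Section~\ref{sec:ham} makes this precise.

\subsection{Motivation}

The proof in~\cite{RS} uses a separate tool for each problem. For Coloring it uses
Tur\'an's theorem to count the edges in large sets, followed by a union bound. For Vertex
Cover it uses a second union bound, inside each complete bipartite graph of a blowup, and an
argument separating heavily and lightly occupied clouds. For Hamiltonicity it uses a theorem
of Ferber, Kronenberg and Long~\cite{FKL} on covering a random directed graph by Hamiltonian
cycles, followed by an amplification step.

The last tool is by far the heaviest, and something of its kind is needed. If some
$n$-vertex graph is likely to stay Hamiltonian under percolation, then so is the complete
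graph. Our aim is to prove what is needed here directly, and to merge the other two arguments.

\subsection{Our results}

The main result of~\cite{RS} consists of its Theorems 2.4, 2.5, 2.8, 2.9 and 3.1, and we
prove all five. Below, $n$ and $m$ are the numbers of vertices before and after percolation,
$\eps,\delta>0$ are arbitrarily small constants, and $p>1/n^{1-\delta}$.
Hardness is under the assumption $\NP\not\seq\BPP$.

\begin{itemize}
\item The chromatic number and the independence number are hard to approximate within a
factor $pn^{1-2\eps}$ after edge percolation, and within $m^{1-\eps}$ after vertex
percolation (Theorems~\ref{thm:col-edge} and~\ref{thm:col-vertex}).

\item Under the Unique Games Conjecture, Vertex Cover is hard to approximate within
$2-\eps$ after either kind of percolation (Theorem~\ref{thm:vc}).

\item Hamiltonicity is hard to decide after edge percolation (Theorem~\ref{thm:ham}).
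This is proved in~\cite{RS} for directed graphs. Our proof treats directed and undirected
graphs together.
\end{itemize}

We do not revisit the additional results of~\cite{RS} on constraint satisfaction and Subset-Sum.

\subsection{Our techniques}

We work with the following notion from~\cite{RS}.

\begin{definition}
A polynomial time reduction between promise problems is \emph{robust} for a given kind of
percolation if, with probability $1-o(1)$, percolating its output leaves a YES-instance when
the input is a YES-instance, and a NO-instance when the input is a NO-instance.
\end{definition}

Suppose that a problem is $\NP$-hard under a robust reduction, and that a polynomial time
algorithm solves it with high probability on the percolation of every graph. Reducing,
percolating and running the algorithm then shows that $\NP\seq\BPP$, which is equivalent to
$\NP=\RP$~\cite{Ko}.

Robustness comes from two lemmas. Lemma~\ref{lem:greedy} greedily decodes an independent set
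of a percolated $R$-blowup of $G$ into an independent set of $G$. Taking $R=1$ settles
Coloring, and taking $R$ large settles Vertex Cover. Lemma~\ref{lem:path} is the example
above. Apart from the worst-case hardness results, the proofs use only Hall's theorem and
Chebyshev's inequality.

\subsection{Related Works}

The model, the theorems and the use of independent sets and cliques as blowup gadgets are due
to Reichman and Shinkar~\cite{RS}. An expanded version with Bennett appeared as~\cite{BRS};
our theorem numbers and comparisons refer to~\cite{RS}. For vertex percolation, which is the
easy case, we follow their arguments with Chebyshev's inequality in place of Chernoff's.

Tur\'an's theorem with a union bound is also the route to the independence number of a random
subgraph in the later works~\cite{Shinkar,PR}. We use instead the fact that sets which become
independent after percolation were degenerate before it. This idea goes back to Alon,
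Krivelevich and Sudakov~\cite{AKS}, and was used by Mohar and Wu~\cite{MW} for the fractional
chromatic number. For $R=1$ our decoding is the textbook minimum-degree greedy algorithm. The
saving comes from running it on whole clouds, which makes a separate analysis for Vertex Cover
unnecessary.

Hamiltonicity of random graphs and directed graphs is classical, with sharper bounds on $p$
than we need~\cite{Posa,McDiarmid,Frieze}. The ingredients of our argument also have
precedents. Claim~\ref{claim:matching} is the standard argument for a weak form of a theorem
of Erd\H{o}s and R\'enyi~\cite{ER64}. Frieze~\cite{Frieze} treats a perfect matching as a
uniformly random permutation. Ferber, Kronenberg and Long~\cite{FKL} chain matchings through
layers, and close up the resulting paths by invoking the Hamiltonicity of a smaller random
directed graph. The second moment argument for random subproducts in a group is due to
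Erd\H{o}s and R\'enyi~\cite{ER65}. We have not seen it used to close the cycle, which is what
lets us avoid rotations, cycle patching and any earlier Hamiltonicity theorem.

\subsection{Preliminaries}

Graphs are simple, and a directed graph may contain both $u\to v$ and $v\to u$. A clique in a
directed graph has all edges in both directions. We write $\alpha(G)$ and $\chi(G)$ for the
independence number and the chromatic number; an $n$-vertex graph has $\alpha(G)\chi(G)\ge n$.
The graph $G_{p,e}$ keeps each edge of $G$ independently with probability $p$. The graph
$G_{p,v}$ is induced by keeping each vertex independently with probability $p$. As
in~\cite{RS}, $p=p(n)$ is such that these graphs can be sampled in polynomial time. ``With
high probability'' means with probability $1-o(1)$, and inputs to reductions are assumed to
be sufficiently large.

If $Z$ is a sum of pairwise independent 0-1 variables with $\mathbf{E}[Z]=\mu>0$, then its
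variance is at most $\mu$, and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
    \Pr[\,|Z-\mu|\ge\gamma\mu\,]\le \frac{1}{\gamma^2\mu}
    \qquad\text{for all }\gamma>0.
\end{equation}

In $\GapColoring(k,\ell)$, the YES-instances have $\chi\le k$ and the NO-instances have
$\alpha\le\ell$. In $\GapVC(a,b)$, the minimum vertex cover contains at most an $a$ fraction
of the vertices in YES-instances, and more than a $b$ fraction in NO-instances. We start from
the same worst-case results as~\cite{RS}.
\begin{enumerate}
\item[(H1)] For every $\eta\in(0,1/2)$, $\GapColoring(n^\eta,n^\eta)$ is $\NP$-hard on
$n$-vertex graphs. This is the gap form of the theorem of Feige and Kilian~\cite{FK}, whose
reduction was derandomized by Zuckerman~\cite{Zuckerman}.
\item[(H2)] Under the Unique Games Conjecture, $\GapVC(1/2+\eta,1-\eta)$ is $\NP$-hard for
every $\eta\in(0,1/4)$ (Khot and Regev~\cite{KR}).
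\item[(H3)] $\HamCycle$, the problem of deciding whether a graph has a Hamiltonian cycle, is
$\NP$-hard on directed graphs (Karp~\cite{Karp}).
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coloring, Independent Set and Percolation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The \emph{$R$-blowup} of a graph $G$ has a \emph{cloud} of $R$ vertices for each vertex of
$G$. Two of its vertices are adjacent exactly when their clouds come from adjacent vertices of
$G$. Its independence number is $R\,\alpha(G)$, and the $1$-blowup is $G$ itself.

\paragraph{Edge percolation.}
The next lemma is all that we need about edge percolation in this section.

\begin{lemma}\label{lem:greedy}
Let $H$ be the $R$-blowup of $G$, with $n\ge2$ vertices, and let $p\in(0,1]$.
With probability at least $1-2/n$,
\[
    R\,\alpha(G)\;\le\;\alpha(H_{p,e})\;\le\;\Big(R+\frac{4\ln n}{p}\Big)\alpha(G).
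\]
\end{lemma}

\begin{proof}
The lower bound always holds, as deleting edges preserves independent sets.
Put $D=4\ln(n)/p$. Call a nonempty set of vertices \emph{dense} if each of its vertices has
more than $D$ $H$-neighbors in the set. A dense set of size $j$ spans at least $Dj/2$ edges,
so it is independent in $H_{p,e}$ with probability at most $e^{-pDj/2}=n^{-2j}$. Hence,
except with probability $\sum_{j\ge1}n^j n^{-2j}\le 2/n$, no dense set is independent in
$H_{p,e}$.

Assume this, and let $S$ be independent in $H_{p,e}$. While $S$ is nonempty it is not dense,
so we can pick $x\in S$ with at most $D$ $H$-neighbors in $S$. Record the vertex $v$ of $G$
whose cloud contains $x$, and remove from $S$ this cloud and the $H$-neighbors of $x$. The
step removes at most $R+D$ vertices, and leaves nothing in the clouds of $v$ and its
neighbors. The recorded vertices are therefore distinct and independent in $G$, so $S$ is
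exhausted within $\alpha(G)$ steps.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.4]{RS}}]\label{thm:col-edge}
Fix $\eps\in(0,1)$ and let $p>1/n^{1-2\eps}$. Then $\GapColoring(n^\eps,n^\eps/p)$ is
$\NP$-hard under a reduction that is robust for edge percolation. Consequently, unless
$\NP\seq\BPP$, neither $\alpha(G_{p,e})$ nor $\chi(G_{p,e})$ can be approximated within a
factor $pn^{1-2\eps}$ in polynomial time.
\end{theorem}

\begin{proof}
Take $G$ from (H1) with $\eta=\eps/2$, leave it unchanged, and let $\tG=G_{p,e}$.
In the YES-case, $\chi(\tG)\le\chi(G)\le n^{\eps}$. In the NO-case, Lemma~\ref{lem:greedy}
with $R=1$ gives, with high probability,
\[
    \alpha(G)\le\alpha(\tG)\le\Big(1+\frac{4\ln n}{p}\Big)n^{\eps/2}<\frac{n^\eps}{p}.
\]
Since $\alpha(\tG)\chi(\tG)\ge n$, each of the two parameters differs between the two cases
by a factor greater than $pn^{1-2\eps}$.
\end{proof}

\paragraph{Vertex percolation.}
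Here it is enough to know that many vertices survive.

\begin{theorem}[{\cite[Theorem 2.5]{RS}}]\label{thm:col-vertex}
Fix $\eps,\delta\in(0,1)$ and let $p>1/n^{1-\delta}$. Then
$\GapColoring(m^{\eps/2},m^{\eps/2})$, where $m$ is the number of vertices of the percolated
graph, is $\NP$-hard under a reduction that is robust for vertex percolation. Consequently,
unless $\NP\seq\BPP$, neither $\alpha(G_{p,v})$ nor $\chi(G_{p,v})$ can be approximated within
a factor $m^{1-\eps}$ in polynomial time.
\end{theorem}

\begin{proof}
Take $G$ from (H1) with $\eta=\eps\delta/4$ and leave it unchanged. By~\eqref{eq:cheb}, with
high probability $m\ge pn/2>n^{\delta/2}$, and so $n^\eta<m^{\eps/2}$. Deleting vertices
increases neither $\chi$ nor $\alpha$, which proves robustness. The factor $m^{1-\eps}$
follows from $\alpha(G_{p,v})\chi(G_{p,v})\ge m$.
\end{proof}

\subsection{Vertex Cover}

The same blowup serves for both kinds of percolation.

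\begin{theorem}[{\cite[Theorems 2.8 and 2.9]{RS}}]\label{thm:vc}
Fix $\eps\in(0,1/4)$ and $\delta\in(0,1)$, and let $p>1/n^{1-\delta}$. Under the Unique Games
Conjecture, $\GapVC(1/2+\eps,1-\eps)$ is $\NP$-hard under a reduction that is robust both for
edge percolation and for vertex percolation.\footnote{The two thresholds are written in the
opposite order in the statements of~\cite{RS}.}
Consequently, every constant approximation factor below $2$ is hard on percolated instances.
\end{theorem}

\begin{proof}
Take an $N$-vertex graph $G$ from (H2) with $\eta=\eps/2$. Put $c=\lceil7/\delta\rceil$ and
$R=N^{c-1}$, and output the $R$-blowup $H$ of $G$. It has $n=N^c$ vertices, so $pn\ge N^7$ and
$pR\ge N^6$. Let $\tH$ be either percolation of $H$, and let $m$ be its number of vertices.
Vertex covers are the complements of independent sets, and $\alpha(H)/n=\alpha(G)/N$. So it
suffices to show that, with high probability,
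\begin{equation}\label{eq:ratio}
    \frac{\alpha(\tH)}{m}=\frac{\alpha(G)}{N}+O(N^{-2}).
\end{equation}
For edge percolation $m=n$, and Lemma~\ref{lem:greedy} bounds the error by $4\ln(n)/(pR)$.

For vertex percolation, apply~\eqref{eq:cheb} with $\gamma=N^{-2}$ to each cloud. Except with
probability $N\cdot N^4/(pR)\le1/N$, every cloud keeps $(1\pm N^{-2})pR$ vertices. A set is
independent in $\tH$ exactly when the clouds it meets come from an independent set of $G$.
Hence $\alpha(\tH)=(1\pm N^{-2})pR\,\alpha(G)$ and $m=(1\pm N^{-2})pRN$, which
gives~\eqref{eq:ratio}.
\end{proof}

\begin{remark}
The conjecture enters only through (H2), since~\eqref{eq:ratio} holds for every $G$. Thus any
worst-case gap for Vertex Cover carries over to percolated instances. A recent
preprint~\cite{OpenAI} announces unconditional hardness for every factor below $2$; we do not
rely on it.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
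\section{Hamiltonicity and Percolation}\label{sec:ham}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The directed case of the following theorem is~\cite[Theorem 3.1]{RS}.

\begin{theorem}\label{thm:ham}
Fix $\delta\in(0,1)$ and let $p>1/n^{1-\delta}$. On directed graphs, and also on undirected
graphs, $\HamCycle$ is $\NP$-hard under a reduction that is robust for edge percolation.
Consequently, unless $\NP=\RP$, no polynomial time algorithm decides with high probability,
for every $G$, whether $G_{p,e}$ is Hamiltonian.
\end{theorem}

We begin with two claims, one supplying the matchings and one choosing among them.

\begin{claim}\label{claim:matching}
Let $w\ge2$ and $qw\ge8\ln w$. If each edge of $K_{w,w}$ is kept independently with
probability $q$, then a perfect matching survives with probability at least $1-1/w$.
\end{claim}

\begin{proof}
If none survives, Hall's theorem gives sets $S$ and $T$ on opposite sides, with
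$|S|+|T|=w+1$ and no surviving edge between them. There are at most
$2\binom{w}{j}\binom{w}{j-1}\le 2w^{2j-1}$ pairs whose smaller set has size $j\ge1$. Each such
pair has at least $jw/2$ edges between its two sets, and loses them all with probability at
most $e^{-qjw/2}\le w^{-4j}$. The total is at most $\sum_{j\ge1}2w^{-2j-1}\le1/w$.
\end{proof}

\begin{claim}\label{claim:cyclic}
Let $\sigma_{i,0},\sigma_{i,1}$, for $i\in[L]$, be $2L$ independent uniform permutations of
$[w]$. For $x\in\{0,1\}^L$ put $\pi_x=\sigma_{L,x_L}\circ\dots\circ\sigma_{1,x_1}$. With
probability at least $1-w/2^L$, some $\pi_x$ is a single cycle of length $w$.
\end{claim}

\begin{proof}
Suppose that $x_i\ne y_i$, and fix all the permutations except $\sigma_{i,0}$ and
$\sigma_{i,1}$. Then $\pi_x$ is a bijective function of one of these two, and $\pi_y$ is a
bijective function of the other. So the $\pi_x$ are uniform and pairwise independent. Each is
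a $w$-cycle with probability $(w-1)!/w!=1/w$. Apply~\eqref{eq:cheb} to the number of $x$ for
which this happens, with $\mu=2^L/w$ and $\gamma=1$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $L\ge3$, $w\ge2$ and $pw\ge16\ln w$. Consider a directed or undirected graph consisting of
a clique $U$ on $Lw-1$ vertices and two further vertices $s,t$, with all edges from $s$ to $U$
and from $U$ to $t$. After edge percolation with parameter $p$, it has a Hamiltonian path from
$s$ to $t$, except with probability at most $2L/w+w/2^L$.
\end{lemma}

\begin{proof}
Split $U\cup\{s\}$ into layers $V_0,\dots,V_{L-1}$, each labeled by $[w]$, so that $s$ has
label $1$ in $V_0$. Let $V_L$ be $V_0$ with $t$ in place of $s$. For $i\in[L]$, the edges from
$V_{i-1}$ to $V_i$ form a copy of $K_{w,w}$. These copies are edge-disjoint, even in the
undirected case, because $L\ge3$.

Take two percolations $F_{i,0},F_{i,1}$ of the $i$th copy with parameter $p/2$, all $2L$ of
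them independent. Their union keeps edges independently with probability at most $p$, so it is
enough to find the path in this union. By Claim~\ref{claim:matching}, all $2L$ graphs have
perfect matchings, except with probability $2L/w$. Condition on this event; the graphs remain
independent. Independently in each $F_{i,b}$, pick a perfect matching uniformly at random, and
read it as a permutation $\sigma_{i,b}$ of the labels. The conditional distribution of
$F_{i,b}$ is invariant under relabeling $V_i$, so $\sigma_{i,b}$ is uniform. By
Claim~\ref{claim:cyclic}, some $\pi_x$ is a $w$-cycle, except with probability $w/2^L$.

Start at $s$ and follow the matchings $\sigma_{1,x_1},\dots,\sigma_{L,x_L}$ repeatedly. A pass
that starts at label $j$ of $V_0$ ends at label $\pi_x(j)$ of $V_L$. This vertex is $t$ if
$\pi_x(j)=1$, and otherwise it lies in $V_0$ and starts the next pass. As $\pi_x$ is a
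$w$-cycle, we reach $t$ after exactly $w$ passes, one from each vertex of $V_0$. The matchings
are perfect, so these passes visit each vertex of $V_1,\dots,V_{L-1}$ exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
$\HamCycle$ is $\NP$-hard on bipartite graphs with equal sides, directed or undirected. This
follows from (H3) by a standard reduction: replace each vertex $v$ by a path
$v_1\to v_2\to v_3\to v_4$ and each edge $u\to v$ by $u_4\to v_1$. In the undirected case,
forget the directions. Then $v_2$ and $v_3$ have degree two, so a Hamiltonian cycle traverses
each path whole, and it traverses them all in the same direction.

Let $G$ be such a graph, with sides $A$ and $B$ of size $N$. Put
$c=\lceil7/\delta\rceil\ge8$, $L=N$ and $w=N^{c-2}$. Form $H$ by replacing each $b\in B$ with
a clique $U_b$ on $Lw-1$ vertices, each of which inherits the edges of $b$. Then $H$ has
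$n=NLw=N^c$ vertices, and $pw=pn/N^2\ge N^5\ge16\ln w$.

\begin{description}
\item[YES-case:] Let $s_1,b_1,\dots,s_N,b_N$ be a Hamiltonian cycle of $G$ with all
$s_i\in A$, and put $s_{N+1}=s_1$. Apply Lemma~\ref{lem:path} to $s_i$, $U_{b_i}$ and
$s_{i+1}$ for each $i\in[N]$. All $N$ paths exist, except with probability
$N(2N/w+w/2^N)=o(1)$. Together they form a Hamiltonian cycle of $H_{p,e}$, and hence of $H$.

\item[NO-case:] Suppose that $H$ has a Hamiltonian cycle. Removing $A$ cuts it into at most
$N$ paths. Each lies inside one clique, since no edge joins two different cliques. There are
$N$ cliques to cover, so each is covered by exactly one path, and contracting these paths
gives a Hamiltonian cycle of $G$. Thus, if $G$ is not Hamiltonian, neither $H$ nor $H_{p,e}$
is Hamiltonian. \qedhere
\end{description}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
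%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The hardness of all three problems under edge percolation follows from greedy decoding and a
choice between two matchings at each layer. The second idea depends on the layers having
equal sizes, which vertex deletions destroy. It therefore does not answer the question, raised
in~\cite{RS}, of whether $\HamCycle$ stays hard under vertex percolation.

\begin{thebibliography}{99}

\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov.
Subgraphs with a large cochromatic number. \emph{J. Graph Theory} 25:295--297, 1997.

\bibitem{BRS} H.~Bennett, D.~Reichman and I.~Shinkar.
On percolation and NP-hardness. In \emph{ICALP 2016}, LIPIcs 55, 80:1--80:14.

\bibitem{ER64} P.~Erd\H{o}s and A.~R\'enyi.
On random matrices. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8:455--461, 1964.

\bibitem{ER65} P.~Erd\H{o}s and A.~R\'enyi.
Probabilistic methods in group theory. \emph{J. Analyse Math.} 14:127--138, 1965.

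\bibitem{FK} U.~Feige and J.~Kilian.
Zero knowledge and the chromatic number. \emph{J. Comput. System Sci.} 57:187--199, 1998.

\bibitem{FKL} A.~Ferber, G.~Kronenberg and E.~Long.
Packing, counting and covering Hamilton cycles in random directed graphs.
arXiv:1506.00618, 2015.

\bibitem{Frieze} A.~Frieze.
An algorithm for finding Hamilton cycles in random directed graphs.
\emph{J. Algorithms} 9:181--204, 1988.

\bibitem{Karp} R.~Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, 85--103, 1972.

\bibitem{KR} S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\eps$.
\emph{J. Comput. System Sci.} 74:335--349, 2008.

\bibitem{Ko} K.-I.~Ko.
Some observations on the probabilistic algorithms and NP-hard problems.
\emph{Inform. Process. Lett.} 14:39--43, 1982.

\bibitem{McDiarmid} C.~McDiarmid.
Clutter percolation and random graphs. \emph{Math. Programming Stud.} 13:17--25, 1980.

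\bibitem{MW} B.~Mohar and H.~Wu.
Fractional chromatic number of a random subgraph. arXiv:1807.06285, 2018.

\bibitem{OpenAI} OpenAI.
The factor-two hardness threshold for Vertex Cover.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{PR} V.~A.~Pokhachevskiy and A.~M.~Raigorodskii.
On threshold probabilities for the stability of the independence number of a random subgraph.
arXiv:2611.22185, 2026.

\bibitem{Posa} L.~P\'osa.
Hamiltonian circuits in random graphs. \emph{Discrete Math.} 14:359--364, 1976.

\bibitem{RS} D.~Reichman and I.~Shinkar.
On percolation and NP-hardness. arXiv:1508.02071, August 2015.

\bibitem{Shinkar} I.~Shinkar.
On coloring random subgraphs of a fixed graph. arXiv:1612.04319, 2016.

\bibitem{Zuckerman} D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
\emph{Theory of Computing} 3:103--128, 2007.

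\end{thebibliography}

\end{document}
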